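\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Pp}{\mathfrak P_+}
\newcommand{\Po}{\mathfrak P_{+,o}}
\newcommand{\Ppb}{\overline{\mathfrak P}_+}
\newcommand{\Pob}{\overline{\mathfrak P}_{+,o}}
\newcommand{\Cp}{\mathfrak C_+}
\newcommand{\Cpb}{\overline{\mathfrak C}_+}
\newcommand{\X}{\mathscr X}
\newcommand{\x}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Rational Covariance and Generalized Cepstral Extension\\
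with an Order Independent of the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the reconstruction of a rational spectral density of a
$d$-dimensional stationary random field from finitely many covariances and
generalized cepstral coefficients, the latter being defined through an integer
$\nu\ge1$. A solution of order $\nu$ that matches the covariances exactly and
the cepstral coefficients approximately is known to exist when $\nu\ge d/2$. We
remove this condition. For every $d$ and $\nu$, including the classical cepstrum
$\nu=1$, a positive rational density of order $\max\{\nu,2\}$ matches the
covariances exactly, with a cepstral error arbitrarily close to the one
prescribed by the regularized dual problem. This order is optimal. In
particular, in any dimension, all feasible covariances are matched by an
all-pole density $1/|Q+i\epsilon|^2$, where $Q$ has the same frequencies as the
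data. At order $\nu+8$, again independent of $d$, the solution can be chosen to
depend analytically on the data. We also show that the condition $\nu\ge d/2$ is
necessary for the model class used so far, and that no fixed order allows exact
cepstral matching in general.
\end{abstract}

\noindent\textbf{Key words.} Multidimensional rational covariance extension,
generalized cepstrum, trigonometric moment problem, degree constraint,
well-posedness.

\smallskip
\noindent\textbf{AMS subject classifications.} 42A70, 30E05, 47A57, 60G12

\section{Introduction}

Observations of a stationary random field on $\Z^d$ provide estimates of only
finitely many moments of its power spectral density. Among the densities
compatible with these moments, one prefers a rational function of low degree,
since it has few parameters and is the starting point for the design of a shaping
filter. Fields with $d\ge3$ occur, for example, in radar signal processing.

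For $d=1$ the theory is mature. Georgiou \cite{G87} proved that the covariances
can be matched with any prescribed numerator, and Byrnes, Gusev, and Lindquist
\cite{BGL} obtained the denominator from a convex problem. The numerator can be
determined from cepstral coefficients \cite{BEL}. Enqvist \cite{E} regularized
the resulting dual problem so that it always has an interior solution, at the
cost of a cepstral error.

For $d\ge3$ the dual solution may lie on the boundary. Part of the covariances is
then carried by a singular measure, and the rational density fails to match them
\cite{LM,KLR,RKL}. Densities of exponential type avoid this difficulty
\cite{G06}, but they are not rational. Zhu and Zorzi \cite{ZZ} recovered
rationality by using a generalized cepstrum and entropy, indexed by an integer
$\nu$. Their main theorem gives a solution $(P/Q)^\nu$ for $\nu\ge d/2+1$, and
they later weakened the condition to $\nu\ge d/2$ \cite{ZZ2}. These two papers
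are the closest to ours, and \cite{ZZ2} is the best result we know of. In both,
the order of the model grows linearly with $d$, the admissible kind of cepstrum
depends on $d$, and the classical cepstrum is excluded for $d\ge3$.

Here we show that none of these restrictions is intrinsic. Our main result,
Theorem~\ref{thm:main}, gives a solution of order $\max\{\nu,2\}$ for all $d$ and
$\nu$. The idea is to let $Q$ become slightly negative and to replace one factor
$Q^2$ of the denominator by $Q^2+\epsilon^2$. A nonnegative $Q$ may vanish only
at isolated points, which in high dimension cannot hold enough mass. A $Q$ that
changes sign vanishes on a hypersurface, which can hold any amount of mass in any
dimension. The modified problem is not convex, so well-posedness needs a separate
argument. Theorem~\ref{thm:wp} provides an estimator of order $\nu+8$ that is
real analytic in the data.

The paper is organized as follows. Section~\ref{sec:form} formulates the problem.
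Section~\ref{sec:dual} analyzes the dual problem for arbitrary $d$ and $\nu$,
including the limit of vanishing regularization. The main theorem is proved in
Section~\ref{sec:main}, and well-posedness is treated in Section~\ref{sec:wp}.
Section~\ref{sec:sharp} contains the sharpness results, and
Section~\ref{sec:concl} concludes.

\smallskip
\emph{Notation.} Unmarked integrals are over $\T^d=(\R/2\pi\Z)^d$ with respect to
the normalized Lebesgue measure $\mu$. The index set $\Lambda\subset\Z^d$ is
finite and symmetric, $0\in\Lambda$, and $\Lambda_0=\Lambda\setminus\{0\}$. We
assume that $\Lambda$ spans $\R^d$; otherwise all polynomials factor through a
torus of lower dimension. Fields are real, so densities and multisequences are
even.

Let $\V_K$ be the space of real even trigonometric polynomials with frequencies
in the $K$-fold sum $\Lambda+\dots+\Lambda$, with the supremum norm, and let
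$\V=\V_1$. Nonzero polynomials vanish only on null sets. We write $\Pp$ and
$\Ppb$ for the positive and the nonnegative elements of $\V$, and $\Po$, $\Pob$
for those with constant coefficient one. The set $\Pob$ is compact, and its
elements are bounded by $|\Lambda|$. A \emph{rational density of order $K$} is an
integrable quotient $N/D$ of nonzero nonnegative $N,D\in\V_K$. It is
\emph{positive} if $N,D>0$ everywhere. Finally, put
\[
 v(\theta)=(\cos\ip k\theta)_{k\in\Lambda},\qquad \Gamma f=\int v f,
\]
and let $\Gamma_0f$ be $\Gamma f$ without the entry $k=0$. For
$Q=\sum q_k\cos\ip k\theta$ with $q_{-k}=q_k$, set $\ip cQ=\sum c_kq_k$, the sum
being over the index set of $c$. Thus $\ip{v(\theta)}Q=Q(\theta)$ and
$\ip{\Gamma f}Q=\int Qf$. Multisequences carry the Euclidean norm.

\section{Problem formulation}\label{sec:form}

Fix an integer $\nu\ge1$ and define
\[
 g(t)=\log t\quad(\nu=1),\qquad
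 g(t)=\frac{\nu}{\nu-1}\,t^{(\nu-1)/\nu}\quad(\nu\ge2).
\]
In the terminology of \cite{ZZ}, a density $\Phi$ has covariances $\Gamma\Phi$,
$\nu$-cepstral coefficients $\Gamma_0g(\Phi)$, and $\nu$-entropy
$\nu\int g(\Phi)$, up to an additive constant. Given $c=(c_k)_{k\in\Lambda}$ and
$m=(m_k)_{k\in\Lambda_0}$, the primal problem is to maximize the $\nu$-entropy
subject to $\Gamma\Phi=c$ and $\Gamma_0g(\Phi)=m$. We compare densities through
\[
 \Delta(\Phi,\Phi')=\int|g(\Phi)-g(\Phi')|,
\]
which controls the differences of all the $\nu$-cepstral coefficients and of the
$\nu$-entropies.

The vector $m$ is an arbitrary element of the space $\mathscr M$ of even
multisequences on $\Lambda_0$. On $c$ we make the usual assumption, which is
equivalent to the feasibility assumption of \cite{ZZ}; see \cite[\S7]{ZZ}.

\begin{assumption}[Feasibility]\label{as:feas}
The covariances belong to the open cone
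$\Cp=\{c:\ip cQ>0\text{ for all }Q\in\Ppb\setminus\{0\}\}$.
\end{assumption}

By compactness, $\ip cQ\ge\kappa\|Q\|$ on $\Ppb$, with $\kappa>0$ locally uniform
in $c\in\Cp$. The closure $\Cpb$ is the set of all $c$ with $\ip cQ\ge0$ on
$\Ppb$.

For $p,q>0$ let
\begin{equation}\label{eq:h}
 h(p,q)=\max_{t>0}\,\{p\,g(t)-qt\}=
 \begin{cases} p\log(p/q)-p,&\nu=1,\\
 p^\nu/\big((\nu-1)q^{\nu-1}\big),&\nu\ge2.\end{cases}
\end{equation}
The maximum is attained only at $t=(p/q)^\nu$. For $\lambda\ge0$ the regularized
dual problem is
\begin{equation}\label{eq:dual}
 \min_{P\in\Pob,\ Q\in\Ppb}\quad
 J_\lambda(P,Q)=\ip cQ-\ip mP+\int h(P,Q)+\lambda\int\beta(P).
\end{equation}
Here $J_\lambda(P,0)=\infty$, the last term is omitted if $\lambda=0$, and
$\beta:(0,\infty)\to\R$ is any fixed strictly convex decreasing function. This
covers $\beta(p)=-\log p$ from \cite{E,RKL}, $\beta(p)=p^{1-\nu}/(\nu-1)$ from
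\cite{ZZ}, and $\beta(p)=p^{-\nu}/(\nu-1)$ from \cite{ZZ2}.

For $\lambda>0$ and their respective choices of $\beta$, the results of
\cite{ZZ,ZZ2} say that the minimizer $(\hat P,\hat Q)$ is interior when $\nu\ge2$
is large enough relative to $d$. The density $\hat\Phi=(\hat P/\hat Q)^\nu$ then
has covariances $c$ and cepstral error $\Gamma_0g(\hat\Phi)-m$. Our goal is to
match $c$ for all $d$ and $\nu$, while keeping this cepstral error up to an
arbitrarily small tolerance.

\section{Dual analysis}\label{sec:dual}

We first show that $\hat\Phi$ is well defined and continuous in the data without
any condition on $d$. Existence and uniqueness for $\lambda>0$ are known from
\cite{RKL,ZZ,ZZ2}, and condition \eqref{eq:comp} below is the familiar
description of the singular part \cite{KLR,RKL}. We give the proofs in the form
needed later.

\begin{lemma}\label{lem:conv}
Let $N_n\to N\ne0$ and $D_n\to D\neq0$ be nonnegative elements of $\V_K$. If
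$\nu\ge2$, assume that $\sup_n\int N_n/D_n<\infty$. Then
$\Delta(N_n/D_n,N/D)\to0$.
\end{lemma}

\begin{proof}
The quotients converge a.e. For $\nu\ge2$ the functions $g(N_n/D_n)$ are bounded
in $L^{\nu/(\nu-1)}$, so Vitali's theorem applies. For $\nu=1$ we use Boyd's
theorem \cite{Boyd}: the Mahler measure $\exp\int\log|N|$ is a continuous
function of the coefficients on polynomials of bounded degree. It gives
$\int\log N_n\to\int\log N$. The functions $\log N_n$ are uniformly bounded
above, so Scheff\'e's lemma yields $\log N_n\to\log N$ in $L^1$. The same holds
for $D_n$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $\x=(c,m,\lambda)\in\Cp\times\mathscr M\times[0,\infty)$.
\begin{enumerate}
\item[(a)] Problem \eqref{eq:dual} has a minimizer $(\hat P,\hat Q)$, which is
unique if $\lambda>0$. The function $\hat\Phi_\x=(\hat P/\hat Q)^\nu$ is the same
for all minimizers.
\item[(b)] The function $\Phi=\hat\Phi_\x$ is integrable and, with $Q=\hat Q$,
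\begin{equation}\label{eq:comp}
 c-\Gamma\Phi\in\Cpb,\qquad \ip{c-\Gamma\Phi}Q=0.
\end{equation}
\item[(c)] The map $\x\mapsto\hat\Phi_\x$ is continuous with respect to $\Delta$.
For $\lambda>0$ the pair $(\hat P,\hat Q)$ is also continuous in $\x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $t>0$ with $c-t\Gamma1\in\Cp$. Since $h(P,Q)\ge Pg(t)-tQ$ and
$\beta(P)\ge\beta(|\Lambda|)$, we have $J_\lambda\ge\kappa\|Q\|-C$, with
$\kappa>0$ and $C$ locally uniform in $\x$. The same lower bounds allow the use
of Fatou's lemma, which shows that $J_\lambda(P,Q)$ is lower semicontinuous
jointly in $(\x,P,Q)$. Hence a minimizer exists.

By \eqref{eq:h}, $h$ is convex. If its value at the midpoint of $(p,q)$ and
$(p',q')$ is the average of the two values, then the maximizer $t$ for the
midpoint is a maximizer for both endpoints, so $p/q=p'/q'$. Therefore two
minimizers of $J_\lambda$ have the same quotient. If $\lambda>0$, strict
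convexity of $\beta$ shows that they also have the same $P$.

(b) For $R\in\Ppb$, the nonnegative functions
$[h(\hat P,\hat Q)-h(\hat P,\hat Q+tR)]/t$ increase to $R\hat\Phi_\x$ as
$t\downarrow0$. By minimality their integrals are at most $\ip cR$. Thus
$\int R\hat\Phi_\x\le\ip cR$, and $R=1$ gives integrability. The equality in
\eqref{eq:comp} follows by differentiating $J_\lambda(\hat P,t\hat Q)$ at $t=1$.

(c) Let $\x_n\to\x$. Comparison with the pair $(1,1)$ shows that the
corresponding minimizers are bounded. Let $(P,Q)$ be a limit point. Joint lower
semicontinuity gives $J_\lambda(P,Q)\le J_\lambda(P',Q')$ for every positive pair
$(P',Q')$. By convexity along segments ending at $(1,1)$, the infimum over
positive pairs is the minimum in \eqref{eq:dual}. So $(P,Q)$ is a minimizer, and
the claim follows from (a), (b), and Lemma~\ref{lem:conv}.
\end{proof}

\begin{lemma}\label{lem:verify}
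Let $P\in\Pob$ and $Q\in\Ppb\setminus\{0\}$. If $\Phi=(P/Q)^\nu$ is integrable
and satisfies \eqref{eq:comp}, then for all $P'\in\Pob$ and $Q'\in\Ppb$,
\[
 J_0(P',Q')-J_0(P,Q)\ge\ip{\Gamma_0g(\Phi)-m}{P'-P}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:h} and \eqref{eq:comp},
\[
 J_0(P',Q')\ge\ip{c-\Gamma\Phi}{Q'}+\int P'g(\Phi)-\ip m{P'}
 \ge\int P'g(\Phi)-\ip m{P'},
\]
with equality at $(P,Q)$. It remains to note that $P'-P$ has no constant term.
\end{proof}

\begin{remark}\label{rem:limit}
The behavior of the solution as $\lambda\to0$ was left open in \cite[\S5]{ZZ}.
Proposition~\ref{prop:dual}(c) settles it for the spectral density, which
converges to $\hat\Phi_{(c,m,0)}$. Suppose that $m=\Gamma_0g(\Phi_0)$ and
$c=\Gamma\Phi_0+\int v\,d\sigma$, where $\Phi_0=(P/Q)^\nu$ is integrable,
$P\in\Pob$, $Q\in\Ppb\setminus\{0\}$, and $\sigma\ge0$ is a possibly zero measure
on the zero set of $Q$. Then Lemma~\ref{lem:verify} gives
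$\hat\Phi_{(c,m,0)}=\Phi_0$. For such data the cepstral error of $\hat\Phi_\x$
tends to zero with $\lambda$.
\end{remark}

\section{Removing the condition on the dimension}\label{sec:main}

The only obstacle is that $c-\Gamma\hat\Phi_\x$ need not vanish. The main result
of the paper removes this defect.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\nu\ge1$ be arbitrary, and let Assumption~\ref{as:feas} hold.
For every $m\in\mathscr M$, $\lambda\ge0$, and $\delta>0$, there are $P\in\Po$,
$Q\in\V$, and $a,\epsilon>0$ with $Q>-a$ such that
\begin{equation}\label{eq:model}
 \Phi=\frac{P^\nu\,(Q+2a)^{2-\nu}}{Q^2+\epsilon^2}
\end{equation}
satisfies
\[
 \Gamma\Phi=c,\qquad \Delta(\Phi,\hat\Phi_{(c,m,\lambda)})<\delta .
\]
Thus a positive rational density of order $\max\{\nu,2\}$ matches the covariances
exactly, and its $\nu$-cepstral coefficients are within $\delta$ of those
prescribed by \eqref{eq:dual}.
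\end{theorem}

The proof rests on a result for a prescribed numerator, in the spirit of
\cite{G87,BGL}. For $0<a\le1/2$ put
\[
 \epsilon=a^{d+2},\qquad
 f_a(y)=\frac{(y+2a)^{2-\nu}}{y^2+\epsilon^2}\qquad(y\ge-a),
\]
so that \eqref{eq:model} reads $\Phi=P^\nu f_a(Q)$. With $u=\max\{|y|,a\}$ we
have $u\le y+2a\le3u$ and $\epsilon\le a/2$. Consequently,
\begin{gather}
 f_a(y)\ge\tfrac12\,3^{-\nu}\max\{|y|,a\}^{-\nu},\qquad
 f_a(y)\le3/y\quad\text{if }y\ge1,\label{eq:f1}\\
 \int_{-a/2}^{a/2}f_a(y)\,dy\ge
 3^{-\nu}a^{2-\nu}\int_{-\epsilon}^{\epsilon}\frac{dy}{2\epsilon^2}
 =3^{-\nu}a^{-d-\nu}.\label{eq:f2}
\end{gather}

\begin{lemma}\label{lem:key}
Let $c\in\Cp$ and $P\in\Po$. For all sufficiently small $a>0$ there is $Q\in\V$
with $Q>-a$ and $\Gamma(P^\nu f_a(Q))=c$. Moreover, $\|Q\|$ is bounded by a
constant depending only on $c$, $\Lambda$, and $\nu$.
\end{lemma}

\begin{proof}
Let $F_a(y)=\int_1^yf_a(s)\,ds$ and consider the problem
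\begin{equation}\label{eq:I}
 \min_{Q\in\V,\ Q\ge-a}\quad I(Q)=\ip cQ-\int P^\nu F_a(Q).
\end{equation}
The function $I$ is smooth. It is coercive on the feasible set, because
$\ip cQ\ge\kappa\|Q+a\|-ac_0$, whereas $F_a(y)\le3\log\max\{y,1\}$ by
\eqref{eq:f1}. Let $Q$ be a minimizer and $\Phi=P^\nu f_a(Q)$. The derivative of
$I$ at $Q$ in the direction $R$ is $\ip{c-\Gamma\Phi}R$. The direction $R=1$ is
feasible, so
\begin{equation}\label{eq:mass}
 \int\Phi\le c_0 .
\end{equation}
Both directions $\pm(Q+a)$ are feasible as well, and
$(y+a)f_a(y)\le6+2f_a(y)$ by \eqref{eq:f1}. Hence
\[
 \kappa\|Q+a\|\le\ip c{Q+a}=\int(Q+a)\Phi\le6|\Lambda|^\nu+2c_0 .
\]
This is the asserted bound. It also gives $|\nabla Q|\le L$, with $L\ge1$
independent of $a$.

Suppose that $Q(\theta_0)=-a$ at some point. We claim that
\begin{equation}\label{eq:blow}
 \int f_a(Q)\ge C^{-1}a^{-\nu},
\end{equation}
with $C$ independent of $a$. If $Q\le a$ everywhere, this follows from
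\eqref{eq:f1}. Otherwise $Q(\theta_1)>a$ for some $\theta_1$. Lift the two points
to $\R^d$ so that $|\theta_1-\theta_0|\le\ell:=\pi\sqrt d$. For $|w|\le a/(2L)$
let
\[
 y_w(t)=Q\big(\theta_0+w+t(\theta_1-\theta_0)\big),\qquad 0\le t\le1 .
\]
Then $y_w(0)\le-a/2$, $y_w(1)\ge a/2$, and $|y_w'|\le L\ell$. By \eqref{eq:f2},
\[
 3^{-\nu}a^{-d-\nu}\le F_a(y_w(1))-F_a(y_w(0))
 \le L\ell\int_0^1f_a(y_w(t))\,dt .
\]
Integrate over the ball $|w|\le a/(2L)$, whose measure is a constant multiple of
$a^d$. For each fixed $t$, the integral of $f_a(y_w(t))$ over this ball is at
most $\int f_a(Q)$, by translation invariance. This proves \eqref{eq:blow}.

Since $\min P>0$, \eqref{eq:blow} contradicts \eqref{eq:mass} for small $a$.
Hence $Q>-a$ everywhere. So $Q$ is a stationary point of $I$, that is,
$\Gamma\Phi=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\hat P,\hat Q)$ be a minimizer of \eqref{eq:dual}, and choose $P_n\in\Po$
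with $P_n\to\hat P$. Lemma~\ref{lem:key} provides $a_n\to0$ and a bounded
sequence $Q_n>-a_n$ such that $\Phi_n=P_n^\nu f_{a_n}(Q_n)$ has covariances $c$.
Passing to a subsequence, $Q_n\to Q\in\Ppb$. As $\int P_n^\nu\ge1$, \eqref{eq:f1}
gives
\[
 c_0=\int\Phi_n\ge\tfrac12\,3^{-\nu}\max\{\|Q_n\|,a_n\}^{-\nu},
\]
and so $Q\ne0$.

Let $\Phi_*=(\hat P/Q)^\nu$. For every $\tau>0$ we have $\Phi_n\to\Phi_*$
uniformly on $\{Q\ge\tau\}$. Fatou's lemma gives $\int R\Phi_*\le\ip cR$ for all
$R\in\Ppb$. On the other hand,
\[
 \ip cQ=\int Q\Phi_n\le\int_{\{Q\ge\tau\}}Q\Phi_n\,d\mu+\tau c_0 .
\]
Letting $n\to\infty$ and then $\tau\to0$, we obtain $\ip cQ\le\int Q\Phi_*$. Thus
$(\Phi_*,Q)$ satisfies \eqref{eq:comp}.

Lemma~\ref{lem:verify} with $P=P'=\hat P$ now shows that
$J_\lambda(\hat P,Q)\le J_\lambda(\hat P,\hat Q)$. By
Proposition~\ref{prop:dual}(a), $\Phi_*=\hat\Phi_{(c,m,\lambda)}$. The numerator
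and denominator of $\Phi_n$ converge to $\hat P^\nu$ and $Q^\nu$ if $\nu\ge2$,
and to $\hat PQ$ and $Q^2$ if $\nu=1$. Hence $\Delta(\Phi_n,\Phi_*)\to0$ by
Lemma~\ref{lem:conv}, and we take $\Phi=\Phi_n$ with $n$ large.
\end{proof}

The case $\nu=2$, $P=1$ of Lemma~\ref{lem:key} deserves a separate statement.

\begin{corollary}\label{cor:ar}
In every dimension, for every $c\in\Cp$ and all sufficiently small $\epsilon>0$,
there is $Q\in\V$ such that $|Q+i\epsilon|^{-2}$ has covariances $c$.
\end{corollary}

This density comes with an explicit spectral factor, although positive
polynomials in several variables usually have none. It is the spectrum of a
bilateral autoregression supported on $\Lambda$, with a complex central
coefficient.

\section{Well-posedness}\label{sec:wp}

Problem \eqref{eq:I} is not convex, and we do not claim that its solution is
unique or continuous in the data. We now show that regular dependence can be
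obtained by increasing the order by an absolute constant. Let
$\X=\Cp\times\mathscr M\times(0,\infty)$. We assume $d\ge2$, the case $d=1$ being
covered by the earlier theory.

\begin{theorem}\label{thm:wp}
Let $d\ge2$ and $\nu\ge1$, and let $\delta:\X\to(0,\infty)$ be continuous. There
are real analytic maps $\x\mapsto N_\x$ and $\x\mapsto D_\x$ from $\X$ to the
positive elements of $\V_{\nu+8}$ such that $\Phi_\x=N_\x/D_\x$ satisfies
\[
 \Gamma\Phi_\x=c,\qquad\Delta(\Phi_\x,\hat\Phi_\x)<\delta(\x)
 \qquad\text{for all }\x=(c,m,\lambda)\in\X .
\]
\end{theorem}

With $\delta=\lambda$, for instance, the cepstral error of this estimator tends
to zero with $\lambda$ for all the data described in Remark~\ref{rem:limit}.

The plan is to represent the missing covariances by atoms in a continuous way,
and then to spread each atom over a thin shell around a small sphere. We shall
repeatedly use the following observation.

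\begin{quote}
(S) If $U\subset\X\times[0,\infty)$ is a neighborhood of $\X\times\{0\}$, then
$U$ contains the graph of a positive continuous function, namely
$\x\mapsto\frac12\min\{1,\operatorname{dist}((\x,0),U^c)\}$.
\end{quote}

The first lemma uses the standard construction of a regular triangulation by
generic heights \cite[Ch.~7]{GKZ}, applied to a countable set of points.

\begin{lemma}\label{lem:atoms}
There are points $\theta_1,\theta_2,\ldots\in\T^d$ and continuous functions
$w_j:\Cp\to[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(a)] Locally only finitely many $w_j$ are nonzero, and
$b=\sum_jw_j(b)v(\theta_j)$ for all $b\in\Cp$.
\item[(b)] For each $b$, the vectors $v(\theta_j)$ with $w_j(b)>0$ are linearly
independent.
\item[(c)] The polynomial $\rho_j=\|v(\cdot)-v(\theta_j)\|^2\in\V_2$ has a
positive definite Hessian at each of its zeros.
\end{enumerate}
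\end{lemma}

\begin{proof}
Take a sequence $(\theta_j)$ that is dense in $\T^d$ and satisfies
$|\cos\ip k{\theta_j}|<1$ for all $k\in\Lambda_0$. At a zero $\theta$ of $\rho_j$
we have $\sin\ip k\theta\ne0$ for all $k\in\Lambda_0$. As $\Lambda$ spans $\R^d$,
the differential of $v$ at $\theta$ is injective, which gives (c).

Choose $\gamma_j\in[j,j+1]$ inductively so that $\sum\xi_j\gamma_j\ne0$ for every
nontrivial relation $\sum\xi_jv(\theta_j)=0$ with minimal support. Only finitely
many values are excluded at each step. For any $Q\in\V$, the vectors
$v(\theta_j)$ with $Q(\theta_j)=\gamma_j$ are then linearly independent. Indeed,
a minimal relation among them would give
$\sum\xi_j\gamma_j=\sum\xi_jQ(\theta_j)=0$.

We maximize $\ip bQ$ over
$\Pi=\{Q\in\V:Q(\theta_j)\le\gamma_j\text{ for all }j\}$, which contains $0$. The
sets $\{Q\in\Pi:\ip bQ\ge0\}$ are bounded, uniformly for $b$ in a compact subset
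of $\Cp$. Otherwise, after normalizing, we would obtain a nonzero limit $Q\le0$
with $\ip bQ\ge0$ for some $b\in\Cp$. So the maximum is attained. Since
$\gamma_j\to\infty$, only finitely many constraints matter, locally uniformly in
$b$. At a maximizer $Q$, the optimality conditions of linear programming give
$b=\sum w_jv(\theta_j)$, where $w\ge0$ is supported on the active constraints.
This proves (a) and (b), apart from continuity.

If $(Q',w')$ is another such pair, then
\[
 \sum w_j'\big(\gamma_j-Q(\theta_j)\big)=\ip b{Q'}-\ip bQ=0 .
\]
So $w'$ is supported on the constraints active at $Q$, and $w'=w$ by linear
independence. The optimality conditions are preserved under limits, and
$\sum w_j=b_0$ is locally bounded. Uniqueness therefore implies that $w$ is
continuous.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $d\ge2$, and let $E_n\to E$ be nonnegative elements of $\V_4$, where $E$ has
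a positive definite Hessian at each zero. For positive $a_n\to0$ define
\[
 d\sigma_n=\frac{a_n^{d/2+1}}{(E_n-a_n)^2+a_n^{2d}}\,d\mu .
\]
The masses of the $\sigma_n$ are bounded. Every weak limit point is carried by
the zeros of $E$, and has positive mass at each common zero of the $E_n$.
\end{lemma}

\begin{proof}
The polynomial $E$ has finitely many zeros, and outside any neighborhood of them
the density of $\sigma_n$ tends to zero uniformly. On a small ball around a zero
$z$, and for large $n$, the Hessian of $E_n$ lies between two fixed positive
multiples of the identity. There $E_n$ has a unique minimizer $z_n\to z$, with
value $e_n\ge0$. Along a ray from $z_n$ with radial coordinate $r$, the function
$t=E_n$ satisfies $t-e_n\asymp r^2$ and $dt/dr\asymp r$, with uniform constants.
Hence
\[
 r^{d-1}dr\asymp(t-e_n)^{d/2-1}dt\le t^{d/2-1}dt .
\]
Writing $a=a_n$ and splitting the integral at $t=2a$, we find for any fixed $T$
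\[
 \int_0^{T}\frac{t^{d/2-1}\,dt}{(t-a)^2+a^{2d}}
 \le\pi(2a)^{d/2-1}a^{-d}+T^{d/2-1}a^{-1}=O(a^{-d/2-1}).
\]
So the masses are bounded. If $E_n(z)=0$ for all $n$, then $z_n=z$ and $e_n=0$.
In that case the range $|t-a|\le a^d$ alone contributes at least a constant
multiple of $a^{d/2-1}a^{-d}=a^{-d/2-1}$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:psi}
Let $d\ge2$, and let $b:\X\to\Cp$ and $\eta:\X\to(0,\infty)$ be continuous. There
are continuous maps $A:\X\to\V_2$ and $W:\X\to\V_8$, with $A\ge0$ and $W>0$, such
that $\Psi=A/W$ satisfies
\begin{equation}\label{eq:psi}
 \|\Gamma\Psi-b\|<\eta,\qquad\int\min\{\Psi,1\}<\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\dim\V$ and $w_j=w_j(b(\x))$. At most $M$ of these weights are nonzero,
and their sum is $b_0$. Choose a continuous function $\tau>0$ on $\X$ with
$\tau<b_0/M$ and $M|\Lambda|^{1/2}\tau<\eta$, and put $u_j=\max\{w_j-\tau,0\}$.
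Then
\begin{equation}\label{eq:u}
 \Big\|\sum u_jv(\theta_j)-b\Big\|<\eta .
\end{equation}

For each nonempty index set $S$ such that the $v(\theta_j)$, $j\in S$, are
linearly independent, fix polynomials $L_{S,j}\in\V$ with
\[
 L_{S,j}(\theta_i)=\delta_{ij}\quad(i,j\in S),\qquad \sum_{j\in S}L_{S,j}=1 .
\]
The second condition is achieved by replacing one of them with one minus the sum
of the others. Set $L_{S,j}=0$ for $j\notin S$. The sets $S_t=\{j:w_j>t\}$ are
nonempty for $0<t<\tau$. Averaging over them, as in the Lov\'asz extension of a
set function \cite{Lov}, define
\[
 G_j=\frac1\tau\int_0^\tau L_{S_t,j}^2\,dt\in\V_2,\qquad
 E=\sum_jG_j\rho_j\in\V_4 .
\]
These polynomials are continuous in $\x$ by dominated convergence. We have
$G_j=0$ if $w_j=0$, and $\sum_jG_j\ge1/M$ by the Cauchy--Schwarz inequality. Thus
\[
 E\ge M^{-1}\min\{\rho_j:w_j>0\}.
\]
The $\rho_j$ in this minimum have disjoint zero sets. By
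Lemma~\ref{lem:atoms}(c), $E$ therefore has a positive definite Hessian at each
zero. If $w_j\ge\tau$, then $j\in S_t$ for all $t<\tau$. In that case
$G_i(\theta_j)=\delta_{ij}$ for all $i$, and so $E(\theta_j)=0$.

For $a>0$ put
\[
 W=(E-a)^2+a^{2d},\qquad
 \psi_j=\frac{G_j/W}{\int G_j/W},\qquad
 \Psi=\sum_{j:\,u_j>0}u_j\psi_j .
\]
Then $\Psi=A/W$ with $A\in\V_2$ and $A\ge0$. Both $A$ and $W$ are continuous in
$(\x,a)$, because $\int G_j/W>0$ on the closed set where $w_j\ge\tau$.

Now let $(\x_n,a_n)\to(\x,0)$. The terms of $\Psi$ with $u_j(\x)=0$ tend to zero
in $L^1$. If $u_j(\x)>0$, then $\theta_j$ is a zero of $E_{\x_n}$ for all large
$n$. Take any subsequence along which the measures of Lemma~\ref{lem:shell}
converge weakly, say to $\sigma$. As $G_j(\theta_j)=1$ and
$\sigma(\{\theta_j\})>0$, the measures $\psi_j\,d\mu$ converge to the probability
measure $G_j\,d\sigma/\int G_j\,d\sigma$. Since $0\le G_j\rho_j\le E$, this
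measure is carried by the finite set $\{\rho_j=0\}$. It follows that
$\Gamma\psi_j\to v(\theta_j)$ and that $\psi_j\to0$ in measure. Consequently,
\[
 \Gamma\Psi\to\sum u_j(\x)v(\theta_j),\qquad\int\min\{\Psi,1\}\to0 .
\]
By \eqref{eq:u}, the inequalities \eqref{eq:psi} hold for all pairs with $a>0$ in
a neighborhood of $\X\times\{0\}$. We choose $a=a(\x)$ by (S).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
\emph{Step 1: a positive main term.} By Proposition~\ref{prop:dual} and
Lemma~\ref{lem:conv}, the map $(\x,t)\mapsto(\hat P/(\hat Q+t))^\nu$ is
$\Delta$-continuous on $\X\times[0,\infty)$. By (S) there is a continuous
$t(\x)>0$ such that $Q=\hat Q+t$ satisfies
$\Delta((\hat P/Q)^\nu,\hat\Phi_\x)<\delta$. Since $(\hat P/Q)^\nu<\hat\Phi_\x$
a.e., \eqref{eq:comp} gives $c-\Gamma((\hat P/Q)^\nu)\in\Cp$. Both conditions are
open. A second use of (S) yields a continuous $t'(\x)>0$ such that
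$P=\hat P+t'$ and $\Phi_1=(P/Q)^\nu$ satisfy
\[
 \Delta(\Phi_1,\hat\Phi_\x)<\delta,\qquad b:=c-\Gamma\Phi_1\in\Cp .
\]

\emph{Step 2: exact matching.} Given a continuous function $\Psi$ on $\T^d$,
define $R\in\V$ and $\Phi$ by
\begin{equation}\label{eq:corr}
 \Gamma(R/Q^\nu)=c-\Gamma\big((P/Q)^\nu+\Psi\big),\qquad
 \Phi=\frac{P^\nu+R}{Q^\nu}+\Psi .
\end{equation}
This square linear system for $R$ is nonsingular, because
$\ip{\Gamma(R/Q^\nu)}R=\int R^2/Q^\nu$. By construction, $\Gamma\Phi=c$.

Suppose that $\x_n\to\x$, and that $\Psi_n\ge0$ satisfies \eqref{eq:psi} at
$\x_n$ with $\eta_n\to0$. Then $R_n\to0$, so the first term of $\Phi_n$ converges
uniformly to the positive function $\Phi_1$. The second term is nonnegative and
tends to zero in measure. Hence $\Phi_n$ is eventually bounded away from zero, is
bounded in $L^1$, and tends to $\Phi_1$ in measure. Vitali's theorem gives
$\Delta(\Phi_n,\Phi_1)\to0$. By (S), there is therefore a continuous $\eta>0$
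such that every $\Psi\ge0$ satisfying \eqref{eq:psi} leads to
\begin{equation}\label{eq:good}
 \Phi>0\ \text{on }\T^d,\qquad\Delta(\Phi,\hat\Phi_\x)<\delta(\x).
\end{equation}
We take $\Psi=A/W$ from Lemma~\ref{lem:psi}.

\emph{Step 3: analyticity.} Consider all tuples $(\x,P,Q,A,W)$ in
$\X\times\V\times\V\times\V_2\times\V_8$ with $Q,W>0$ for which \eqref{eq:corr},
with $\Psi=A/W$, yields \eqref{eq:good}. They form an open set, and Step 2 gives
a continuous map on $\X$ whose graph lies in it. Whitney's approximation theorem
\cite[Lemma~6]{W} states that a continuous function on an open subset of a
Euclidean space can be approximated by a real analytic one within any positive
continuous tolerance. We may thus take $P,Q,A,W$ analytic in $\x$. Then $R$ is
analytic too, and
\[
 N_\x=(P^\nu+R)W+AQ^\nu,\qquad D_\x=Q^\nu W
\]
have the required properties.
\end{proof}

\section{Sharpness}\label{sec:sharp}

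We first show that the condition of \cite{ZZ2} cannot be weakened without leaving
the model class $(P/Q)^\nu$. The failure of all-pole maximum entropy spectra for
$d\ge3$ is classical \cite{LM}. Part (b) below shows that no choice of numerator,
and hence no choice of regularization, repairs it.

\begin{proposition}\label{prop:threshold}
Let $\nu<d/2$.
\begin{enumerate}
\item[(a)] For every $\Lambda$ there are $c\in\Cp$ and $m$ such that
$\Gamma\hat\Phi_{(c,m,\lambda)}\ne c$ for all $\lambda\ge0$.
\item[(b)] For $\Lambda=\{0,\pm e_1,\dots,\pm e_d\}$ there is $c\in\Cp$ that is
not matched by any density $(P/Q)^\nu$ with $P,Q\in\Ppb$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The polynomial $Q=\sum_{k\in\Lambda}(1-\cos\ip k\theta)$ has Hessian
$\sum kk^\top>0$ at each zero, so $Q^{-\nu}$ is integrable. Let
$c=\Gamma(Q^{-\nu})+v(0)$ and $m=\Gamma_0g(Q^{-\nu})$. By Lemma~\ref{lem:verify},
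$(1,Q)$ minimizes $J_0$. By Jensen's inequality, $P=1$ minimizes $\int\beta(P)$
on $\Pob$. Hence $\hat\Phi_{(c,m,\lambda)}=Q^{-\nu}$ for all $\lambda$, and the
covariances are missed by $v(0)$.

(b) Every $R\in\Ppb$ has the form $r_0+\sum_jr_j(1\pm\cos\theta_j)$ with all
$r_j\ge0$, where $\theta_j$ now denotes the $j$th coordinate. For $t\ge1$ and
$\theta\in B=[-\pi/(2t),\pi/(2t)]^d$, checking each summand gives
\[
 \tfrac12R(\theta)\le R(t\theta)\le t^2R(\theta).
\]
So if $\Phi=(P/Q)^\nu$ has covariances $c$, then
\[
 c_0\ge\int_{tB}\Phi\,d\mu\ge2^{-\nu}t^{d-2\nu}\int_B\Phi\,d\mu .
\]
Fix $t$ with $2^{-\nu}t^{d-2\nu}\ge2$. At least half of the mass lies outside
$B$, and therefore
\[
 \sum_{j=1}^d(c_0-c_{e_j})\ge\frac{c_0}2\Big(1-\cos\frac\pi{2t}\Big).
\]
A product of Poisson kernels has $c_0=1$ and $c_{e_j}=r$, for any given
$r\in(0,1)$. For $r$ close to one it violates this inequality.
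\end{proof}

\begin{proposition}\label{prop:order}
The order $\max\{\nu,2\}$ in Theorem~\ref{thm:main} cannot be lowered. For
$\nu\ge2$ this holds for every $\Lambda$. For $\nu=1$ and $d\ge3$ it holds for
$\Lambda=\{0,\pm e_1,\dots,\pm e_d\}$.
\end{proposition}

\begin{proof}
The case $\nu=1$ is Proposition~\ref{prop:threshold}(b). For $\nu\ge2$, let $k$
be a longest vector of $\Lambda$ and $Q=2+\cos\ip k\theta$. Let $(c,m)$ be the
moments of $Q^{-\nu}$. As in the previous proof,
$\hat\Phi_{(c,m,\lambda)}=Q^{-\nu}$.

Suppose that densities $N_n/D_n$ of order $K$ converge to $Q^{-\nu}$ with respect
to $\Delta$, and normalize them by $\|N_n\|+\|D_n\|=1$. Along a subsequence they
converge a.e., and $(N_n,D_n)\to(N,D)\ne(0,0)$. Then $D=NQ^\nu$. Define the
degree of a nonzero polynomial as the maximum of $\ip kl$ over its frequencies
$l$. This degree is additive on products and nonnegative on even polynomials.
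Hence $K|k|^2\ge\deg D\ge\nu|k|^2$.
\end{proof}

Finally, a cepstral error is unavoidable at any fixed order, even for data that
come from a genuine spectral density.

\begin{proposition}\label{prop:error}
For all $\Lambda$, $\nu$, and $K$, there are a continuous positive density with
moments $(c,m)$ and a number $\eta>0$ such that every rational density $\Phi$ of
order $K$ with $\int\Phi=c_0$ satisfies $\|\Gamma_0g(\Phi)-m\|\ge\eta$.
\end{proposition}

\begin{proof}
Fix $k\in\Lambda_0$ and let $H=\cos\ip k\theta$. Suppose first that $\nu=1$. By
Lemma~\ref{lem:conv} and compactness, $\int|\log N|$ is bounded over the
nonnegative $N\in\V_K$ of norm one. Scaling does not affect $\Gamma_0\log\Phi$,
so the cepstral coefficients of densities of order $K$ are bounded. But $e^{tH}$
has $m_k=t/2$, which is arbitrarily large.

Now let $\nu\ge2$ and $\Phi_*=\max\{H,0\}^\nu$. At each $\theta$, the concave
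function $t\mapsto H(\theta)g(t)-t$ on $[0,\infty)$ has the unique maximizer
$\Phi_*(\theta)$. If the claim fails, then for each $n$ some density
$\Phi_n=N_n/D_n$ of order $K$ has the same mass as $\Phi_*+1/n$ and the same
cepstral coefficients up to $1/n$. Thus
\[
 \int\big(Hg(\Phi_n)-\Phi_n\big)\to\int\big(Hg(\Phi_*)-\Phi_*\big).
\]
The difference of the integrands has constant sign, so it tends to zero a.e.\
along a subsequence, and then $\Phi_n\to\Phi_*$ a.e. Normalizing as before, we
find $(N,D)\ne(0,0)$ with $N=\Phi_*D$. Since $N$ vanishes on the open set
$\{H<0\}$, we get $N=0$. Then $D$ vanishes on $\{H>0\}$, so $D=0$, a
contradiction.
\end{proof}

\section{Conclusions}\label{sec:concl}

The condition $\nu\ge d/2$ is the exact threshold for the model class
$(P/Q)^\nu$, but it is not a limitation of rational modeling. In every dimension
and for every $\nu$, exact covariance matching and approximate $\nu$-cepstral
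matching are possible at the optimal order $\max\{\nu,2\}$. At order $\nu+8$ they
are possible with analytic dependence on the data.

Two questions remain. We have not determined whether continuous dependence can be
achieved at the optimal order itself, and we do not claim that the constant $8$
is the smallest possible. Moreover, our results concern existence. Problem
\eqref{eq:I} is not convex and its solutions may have narrow ridges, so their
efficient computation requires further study.

\end{document}
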